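\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{criterion}{Criterion}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\q}{\mathbf{q}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\title[Regular and irregular polygonal orbits]{Regular and irregular polygonal homographic orbits of the curved $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the $n$-body problem on a surface of constant curvature $\kappa\ne0$. We first determine all masses for which a regular $n$-gon is a homographic orbit off the equator. They must be equal, except on the sphere for $n\equiv0,1\pmod 4$, where exactly one size of the polygon admits unequal masses. This corrects a theorem of Diacu. We then prove, for $n\ge4$, that a regular polygon not inscribed in a great circle must keep its centre fixed, with exactly two exceptions, a square and a pentagon. Next we drop regularity: if no body carries more than a small fraction of the total mass, a fraction independent of $n$, then every polygonal homographic orbit off the equator is regular and has equal masses. Finally, we construct irregular orbits on the sphere for every $n$.
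\end{abstract}

\maketitle

\section{Introduction}

The curved $n$-body problem describes point masses that attract each other, through the cotangent potential, on a sphere or on a hyperbolic plane. It originates with Bolyai and Lobachevsky, and its equations for any number of bodies were given by Diacu, P\'erez-Chavela, and Santoprete, \cite{DPS}. Among its simplest solutions are the polygonal homographic orbits, in which the bodies form a polygon of fixed shape, inscribed in a circle of fixed centre and possibly varying Euclidean radius $r$.

In the Euclidean plane, a regular $n$-gon with $n\ge4$ is a homographic orbit only if the masses are equal, as Perko and Walter, \cite{PW}, and Elmabsout, \cite{El}, showed. The main theorem of Diacu's paper \cite{D} asserts the same for $\kappa\neq0$ and $n\ge3$. Its proof treats a matrix of trace zero as positive definite, and the statement turns out to have exceptions. The case of the equator was settled separately by Yu and Zhu, \cite{YZ}: there $n$ must be odd and the masses equal.

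Diacu's theorem has two geometric hypotheses. The first is that the polygon stays orthogonal to a fixed axis, which he conjectured to be automatic. This fails for general triangles, \cite{DZ}. For regular polygons, earlier work concerns equilateral relative equilibria, \cite{DPS}, \cite{DP}, and translations of equal masses in the hyperbolic plane, \cite{PS}.

The second hypothesis is regularity. Tibboel proved that it is automatic when the size varies, \cite{T1}, and also when the masses are equal and $\kappa r^2<2/5$, \cite{T2}. These results leave open the orbits of constant size with arbitrary masses, among which Diacu later found isosceles triangles on the sphere, for $\kappa r^2\ge16/25$, \cite{D2}. The Euclidean counterpart of this problem is Chenciner's question on centred co-circular central configurations; see Wang, \cite{W}, who answers it for $n\le6$.

In this paper we correct the theorem and examine both hypotheses. Sections 2 and 3 contain the equations, the definitions, and Diacu's criterion. In Section 4 we find all masses admitted by regular polygons. In Section 5 we remove the orthogonality hypothesis for $n\ge4$: off great circles, the conjecture holds for all regular polygons but two. In Section 6 we remove the regularity hypothesis, for both signs of the curvature, when no single body is heavy. In Section 7 we show that on the sphere some such assumption is needed for every $n$. We do not know whether it is needed in the hyperbolic plane.

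\section{Equations of motion}

In this section we fix the notation. After rescaling, the curvature is $\kappa=\sigma=\pm1$. The masses $m_1,\dots,m_n>0$ move on the surface
$$
\mathbf M^2=\{(u,z)\in\mathbb C\times\mathbb R:\ \sigma|u|^2+z^2=1\},
$$
with $z>0$ if $\sigma=-1$. Let $(u,z)\odot(u',z')=\re(\bar uu')+\sigma zz'$, and put
$$
X_{ij}=\sigma\,\q_i\odot\q_j,\qquad w(X)=|1-X^2|^{-3/2}.
$$
The equations of motion, \cite{DPS}, are
\begin{equation}\label{motion}
\ddot\q_i=\sum_{j\ne i}m_jw(X_{ij})(\q_j-X_{ij}\q_i)-\sigma(\dot\q_i\odot\dot\q_i)\q_i .
\end{equation}
Their normal components hold for all curves on $\mathbf M^2$. So they say exactly that $\ddot\q_i-\sum_{j\ne i}m_jw(X_{ij})(\q_j-\q_i)$ is a multiple of $\q_i$.

Suppose that at some instant $\q_j=(r\zeta_j,z)$ for all $j$, with $|\zeta_j|=1$ and $z\ne0$, and write $\ddot\q_i=(A_i,B_i)$. The multiple is then $B_i/z$, and \eqref{motion} is equivalent at that instant to
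\begin{equation}\label{circle}
\sum_{j\ne i}m_jw(X_{ij})(1-\zeta_j\bar\zeta_i)=\frac{B_i}z-\frac{A_i\bar\zeta_i}r .
\end{equation}

\section{Necessary and sufficient conditions}

We now recall from \cite{D} the orbits to be studied and the conditions they satisfy.

\begin{definition}
A solution of \eqref{motion}, $n\ge3$, is a polygonal homographic orbit if
$$
\q_j(t)=\big(r(t)e^{\ii\omega(t)}\zeta_j,\ z(t)\big),\qquad \zeta_j=e^{2\ii\tau_j},
$$
with $r>0$ and constants $\tau_1<\dots<\tau_n<\tau_1+\pi$. It is a polygonal relative equilibrium if $r$ is constant.
\end{definition}

We measure size by the scale-invariant quantity $\rho=\kappa r^2$. Thus $\rho<0$ in the hyperbolic plane, $0<\rho\le1$ on the sphere, and $\rho=1$ at the equator. We have $z^2=1-\rho$ and $X_{ij}=1-2\rho\sin^2(\tau_j-\tau_i)$. Define
$$
\mu(\tau)=\frac1{|\sin\tau|\,(1-\rho\sin^2\tau)^{3/2}},\qquad \nu(\tau)=\mu(\tau)\cot\tau .
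$$

\begin{criterion}[Diacu]\label{crit}
Along a polygonal homographic orbit, at every instant with $\rho<1$, the left side of \eqref{circle} is independent of $i$. Equivalently, for some $\delta$,
\begin{equation}\label{cond}
\sum_{j\ne i}m_j\mu(\tau_j-\tau_i)=\delta,\qquad \sum_{j\ne i}m_j\nu(\tau_j-\tau_i)=0,\qquad i=1,\dots,n .
\end{equation}
Conversely, every solution of \eqref{cond} with $0\ne\rho<1$ gives a polygonal relative equilibrium.
\end{criterion}

\begin{proof}
In the rotated frame, the right side of \eqref{circle} does not depend on $i$. Up to constant factors, the sums in \eqref{cond} are the real and imaginary parts of the left side. The common value of the second sums is zero, as we see on multiplying by $m_i$ and adding, since $\nu$ is odd. Conversely, for constant $r$ and $\dot\omega$ the right side of \eqref{circle} is $\dot\omega^2$, which can be any positive number.
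\end{proof}

\section{Regular polygons}

In this section $\tau_j=\pi j/n$ and $p=[n/2]$. Following Perko and Walter, we expand the masses as $m_j=\sum_{k\bmod n}\hat m_k\zeta_j^k$, where $\hat m_{-k}=\overline{\hat m_k}$. The left side of \eqref{circle} becomes $\sum_k\lambda_k\hat m_k\zeta_i^k$, with
$$
\lambda_k=\sum_{j=1}^{n-1}w(X_j)(1-\zeta_j)\zeta_j^k=2\sum_{j=1}^{n-1}w(X_j)\sin\tau_j\,\sin(2k+1)\tau_j
$$
and $X_j=1-2\rho\sin^2\tau_j$. Notice that $\lambda_0>0$, $\lambda_{k+n}=\lambda_k$, and $\lambda_{-k}=-\lambda_{k-1}$. In particular $\lambda_p=0$ for $n$ odd, and $\lambda_p=-\lambda_{p-1}$ for $n$ even.

\begin{lemma}\label{eigen}
Let $0\ne\rho<1$ and $0\le k\le p-1$. If $\rho<0$ or $k$ is even, then $\lambda_k\ne0$. If $p$ is even, then $\lambda_{p-1}$ vanishes for exactly one value $\rho=\rho_n$, and $1/2<\rho_n<1$.
\end{lemma}

\begin{proof}
The formula $\Pi_k(1-2\rho\sin^2\tau)=\sin(2k+1)\tau/\sin\tau$ defines a polynomial of degree $k$, with $k$ simple zeros between $1$ and $1-2\rho$. By the orthogonality of discrete sines, $\Pi_0,\dots,\Pi_{p-1}$ are orthogonal and of nonzero norm for
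$$
\langle u,v\rangle=\sum_{j=1}^{n-1}u(X_j)v(X_j)\sin^2\tau_j .
$$
Moreover $\lambda_k=2\langle w,\Pi_k\rangle$. Subtract from $w$ the polynomial of degree less than $k$ that interpolates it at the zeros of $\Pi_k$. The remainder formula gives
$$
\lambda_k=\frac2{k!\,c}\sum_{j=1}^{n-1}w^{(k)}(\xi_j)\,\Pi_k(X_j)^2\sin^2\tau_j ,
$$
where $c$ is the leading coefficient of $\Pi_k$. The points $\xi_j$ lie in $(1,\infty)$ if $\rho<0$, and in $(-1,1)$ if $\rho>0$. On $(1,\infty)$ we have $w=(X-1)^{-3/2}(X+1)^{-3/2}$, so $(-1)^kw^{(k)}>0$. On $(-1,1)$, $w$ is a power series in $X^2$ with positive coefficients, so its even derivatives are positive. This proves the first claim.

Let $p$ be even and $\rho>0$. The nonzero functional $\langle\,\cdot\,,\Pi_{p-1}\rangle$ involves only the points $X_1>\dots>X_p$ and annihilates the polynomials of degree less than $p-1$. Hence $\lambda_{p-1}$ is a nonzero multiple of the divided difference $d(\rho)=w[X_1,\dots,X_p]$. By the Hermite--Genocchi formula, $d$ is the integral of $w^{(p-1)}(\sum s_jX_j)$ over the standard simplex. The function $w^{(p-1)}$ is odd and strictly increasing. So $d$ is strictly decreasing in $\rho$, and positive for $\rho\le1/2$.

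If $n$ is even and $\rho\to1$, then $X_p\to-1$, and the term $w(X_p)/\prod_{j<p}(X_p-X_j)$ drives $d$ to $-\infty$. If $n$ is odd, $d$ is continuous at $\rho=1$, where
$$
X_j=\cos\frac{2j\pi}n<\cos\frac{(2j-1)\pi}n=-X_{p+1-j}.
$$
Thus $d(1)<w[-X_p,\dots,-X_1]=-d(1)$. In both cases $d$ changes sign.
\end{proof}

We can now give the correct form of the equal-mass theorem.

\begin{theorem}\label{regular}
Consider a polygonal homographic orbit given by a regular $n$-gon, $n\ge3$, and not confined to the equator. Then the masses are equal, unless $\kappa>0$, $n\equiv0$ or $1\pmod4$, the size is constant with $\rho=\rho_n$, and
\begin{equation}\label{masses}
m_j=A+B\cos(2\pi pj/n+\varphi)
\end{equation}
for some constants $A,B,\varphi$. Conversely, for these $n$, all positive masses of the form \eqref{masses} give a relative equilibrium of size $\rho_n$.
\end{theorem}

\begin{proof}
The conditions of Criterion \ref{crit} read $\lambda_k\hat m_k=0$ for $k\not\equiv0$, that is,
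$$
\lambda_k\hat m_k=\lambda_{k-1}\hat m_k=0,\qquad 1\le k\le p .
$$
One of $k-1$ and $k$ is even, so for $k<p$ Lemma \ref{eigen} makes this equivalent to $\hat m_k=0$. For $k=p$ the condition reduces to $\lambda_{p-1}\hat m_p=0$. By the lemma, it allows $\hat m_p\ne0$ exactly when $p$ is even and $\rho=\rho_n$. For unequal masses we therefore have $\rho(t)\in\{\rho_n,1\}$ at all times, and $\rho$ is constant by continuity.
\end{proof}

\noindent{\it Remark.} For $n=4,5$ the equation $d=0$ means $X_1=-X_2$, so $\rho_4=2/3$ and $\rho_5=4/5$. The polygons are a face of the inscribed cube and the five neighbours of a vertex of the inscribed icosahedron. All $w(X_{ij})$ are then equal, and \eqref{circle} shows directly that any masses with $\sum m_j\zeta_j=0$ form a relative equilibrium.

\section{Inclined regular polygons}

In this section the polygon may move in any way on the surface, as long as it remains regular. A relative equilibrium now means an orbit of any one-parameter group of isometries. We will meet the equations
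\begin{equation}\label{star}
\frac{\mu(\pi/2)}{\mu(\pi/4)}=\frac{2-4\rho}{1-\rho},\qquad
\frac{\mu(2\pi/5)}{\mu(\pi/5)}=\frac{2(\sqrt5+1)-(3\sqrt5+5)\rho}{2(\sqrt5-1)-(3\sqrt5-5)\rho}.
\end{equation}
On $(-\infty,1)$ the left sides are positive and increasing, and the right sides are decreasing. The right sides are the larger ones at $\rho=0$ and are negative at $\rho=2/3$. So each equation has a single root, which lies in $(0,2/3)$. We call these roots $\rho_4^*\approx0.335$ and $\rho_5^*\approx0.404$.

\begin{theorem}\label{inclined}
Consider a solution of \eqref{motion}, $n\ge4$, in which the bodies form at every instant a regular $n$-gon that is not inscribed in a great circle. Then the centre of the polygon is fixed, so that after an isometry Theorem \ref{regular} applies, unless $\kappa>0$, $n\in\{4,5\}$, and the solution is a relative equilibrium of size $\rho_n^*$. In both exceptional cases there exist relative equilibria with unequal masses and a moving centre.
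\end{theorem}

\begin{proof}
Write $\q_j=R(t)(r\zeta_j,z)$, where $\zeta_j=e^{2\pi\ii j/n}$, $r,z>0$, and $R$ is a linear isometry. The functions $r,z,R$ are analytic in $t$. The operator $\Omega=R^{-1}\dot R$ has the form
$$
\Omega(u,h)=\big(\ii bu+ah,\ -\sigma\re(\bar au)\big),\qquad a(t)\in\mathbb C,\quad b(t)\in\mathbb R,
$$
and the centre is fixed exactly when $a\equiv0$. Put $\zeta=\zeta_i$ and $\mathbf p=(r\zeta,z)$. The vector $R^{-1}\ddot\q_i=\ddot{\mathbf p}+2\Omega\dot{\mathbf p}+(\dot\Omega+\Omega^2)\mathbf p$ has the components
\begin{align*}
A_i&=\big(\ddot r-b^2r-\tfrac\sigma2r|a|^2+\ii(\dot br+2b\dot r)\big)\zeta+H-\tfrac\sigma2ra^2\bar\zeta,\\
B_i&=\ddot z-\sigma|a|^2z-\sigma\re(\bar K\zeta),
\end{align*}
where $H=\dot az+2a\dot z+\ii abz$ and $K=\dot ar+2a\dot r-\ii abr$. The right side of \eqref{circle} thus contains only the powers $1,0,-1,-2$ of $\zeta$, which are distinct modulo $n$. Comparing coefficients, we find that the equations of motion are equivalent to
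\begin{gather}
\lambda_0\hat m_0=b^2-\tfrac\sigma2|a|^2+\ddot z/z-\ddot r/r-\ii(\dot b+2b\dot r/r),\label{m0}\\
K=-2\sigma z\lambda_1\hat m_{-1},\qquad H=r(\lambda_0+\lambda_1)\hat m_{-1},\label{m1}\\
a^2=-2\sigma\lambda_1\hat m_{-2},\label{m2}
\end{gather}
together with $\lambda_k\hat m_k=0$ for $k\not\equiv1,0,-1,-2$.

If $n\ge6$, then $\lambda_2\ne0$ by Lemma \ref{eigen}. So $\hat m_2=0$, and \eqref{m2} gives $a\equiv0$.

Now let $n\in\{4,5\}$ and $a\not\equiv0$, so that $\hat m_2\ne0$. Put
$$
\Theta_1=\rho\lambda_0+(2-\rho)\lambda_1,\qquad \Theta_2=\rho\lambda_0+(3\rho-2)\lambda_1 .
$$
Forming $rH\mp zK$, we rewrite \eqref{m1} as
\begin{equation}\label{theta}
2arz\Big(\frac d{dt}\log\frac zr+\ii b\Big)=\sigma\hat m_{-1}\Theta_1,\qquad 2\frac d{dt}(arz)=\sigma\hat m_{-1}\Theta_2 .
\end{equation}

Suppose that $\rho$ is not constant. We eliminate $\hat m_{-1}$, divide by $arz$, take real parts, and use \eqref{m2}. On some interval of values of $\rho$ this yields
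$$
\Theta_1\frac d{d\rho}\log|\lambda_1\rho(1-\rho)|=\Theta_2\frac d{d\rho}\log\Big|\frac{1-\rho}\rho\Big| .
$$
The functions $|\rho|^{3/2}\lambda_k$ are analytic on $(-\infty,1)$, so the identity persists as $\rho\to0$. The value of $|\rho|^{3/2}\lambda_1$ at $0$ is $\frac14\sum_j(3-4\sin^2\tau_j)/\sin\tau_j$, which is positive for $n=4,5$. Multiplying the identity by $\rho/\lambda_1$ and passing to the limit, we get $2\cdot(-\frac12)=(-2)\cdot(-1)$, a contradiction.

So $\rho$ is constant. By \eqref{m2} and the imaginary part of \eqref{m0}, $a$ and $b$ are constant too, and the solution is a relative equilibrium. By \eqref{theta}, $\hat m_{-1}\Theta_2=0$.

Assume that $\hat m_{-1}=0$. Then $b=0$ by \eqref{theta}, and \eqref{m0}, \eqref{m2} give $\hat m_0=|\hat m_2||\lambda_1|/\lambda_0$. The ratio $\lambda_1/\lambda_0$ is a mean, with positive weights, of the numbers $3-4\sin^2\tau_j$. Its modulus is therefore less than $c$, where $c=1$ for $n=4$ and $c=2\cos(\pi/5)$ for $n=5$. But the smallest mass is at most $\hat m_0-c|\hat m_2|$, which is then negative. Hence $\Theta_2=0$. Written out, this is
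$$
\sum_{j=1}^{n-1}\mu(\tau_j)\big[5\rho-3+(4-6\rho)\sin^2\tau_j\big]=0,
$$
which is \eqref{star}.

Conversely, let $\rho=\rho_n^*$. Then $\lambda_1=\rho\lambda_0/(2-3\rho)>0$. Take $b=1$ and a small real $a\ne0$, and set
$$
\hat m_0=\frac{1-a^2/2}{\lambda_0},\qquad \hat m_{\mp1}=\frac{\pm\ii az}{r(\lambda_0+\lambda_1)},\qquad \hat m_{\pm2}=-\frac{a^2}{2\lambda_1}.
$$
These masses are positive and unequal, and they satisfy \eqref{m0}--\eqref{m2}. The only further condition, $\lambda_2\hat m_2=0$ for $n=5$, holds because $\lambda_2=0$.
\end{proof}

\section{Polygons without a heavy body}

We return to polygonal homographic orbits and make no assumption on their shape. The goal of this section is the following result. Its constant is independent of $n$, and it is absolute in the hyperbolic plane.

\begin{theorem}\label{rigid}
For every $\rho_0\in(0,1)$ there is an $\varepsilon>0$ with the following property. Consider a polygonal homographic orbit at an instant when $\rho\le\rho_0$, and let $N=\sqrt{1+|\rho|}$. Assume that
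$$
\max_im_i\le\frac\varepsilon N\sum_im_i,
$$
or that the central angle between a heaviest body and some other body is at most $\varepsilon/N$. Then the polygon is regular and the masses are equal.
\end{theorem}

In particular, if the ratios of the masses are at most $K$, the conclusion holds for all $n\ge KN/\varepsilon$. The hypothesis will serve only to make the radial force large. We will measure the distance from the regular polygon of equal masses by a number $W$, and bound the product of $W$ and the radial force by a constant times $W$. Throughout, $C$, $c>0$, and the constants in $O(\cdot)$ depend only on $\rho_0$.

We first move the problem to a line. Put $x_i=N\tau_i$ and $\Lambda=\pi N$, scale the masses so that $\sum_{i=1}^nm_i=\Lambda$, and extend to $i\in\mathbb Z$ by $x_{i+n}=x_i+\Lambda$, $m_{i+n}=m_i$. Fix a smooth function $0\le\chi\le1$ with $\chi(s)=1$ for $s\le1/3$ and $\chi(s)+\chi(1-s)=1$. For $0<x<\Lambda$ let
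$$
f(x)=\frac{\mu(x/N)}N\chi(x/\Lambda),\qquad F(x)=\frac{\nu(x/N)}{N^2}\chi(x/\Lambda),
$$
and let $f=F=0$ for $x\ge\Lambda$. With $x_{ij}=|x_i-x_j|$ and a new constant $\delta$, conditions \eqref{cond} become
\begin{equation}\label{line}
\sum_{j\ne i}m_jf(x_{ij})=\delta,\qquad \sum_{j>i}m_jF(x_{ij})=\sum_{j<i}m_jF(x_{ij}).
\end{equation}

With $u=x/N$ we have
$$
xf=\frac u{\sin u}\,\chi\Big(\frac u\pi\Big)\Big(1-\frac\rho{N^2}\,x^2\,\frac{\sin^2u}{u^2}\Big)^{-3/2},\qquad x^2F=xf\cdot u\cot u .
$$
On the support, $u\le2\pi/3$, and the last bracket is comparable with $1+x^2$. Indeed, $-\rho/N^2\in[1/2,1]$ if $\rho\le-1$, and otherwise $x$ is bounded. So $xf$ and $x^2F$ extend to smooth even functions, equal to $1$ at $0$, whose $k$th derivatives are $O((1+x)^{-3-k})$ for each fixed $k$. Consequently
$$
f_1=f-x^{-1},\qquad F_1=F-x^{-2},\qquad e=f-xF=(1-u\cot u)f
$$
are smooth on $[0,\infty)$, with $f_1(0)=e(0)=0$, and for $k\le4$
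\begin{equation}\label{kernel}
\begin{aligned}
|F^{(k)}|&\le Cx^{-2-k}(1+x)^{-3},&\qquad |F_1^{(k)}|&\le C(1+x)^{-2-k},\\
|f_1^{(k)}|&\le C(1+x)^{-1-k},& |e^{(k)}|&\le C\Lambda^{-2}(1+x)^{-2-k}.
\end{aligned}
\end{equation}

Let $D$ be a function with slope $-1$ between the bodies and jump $m_i$ at $x_i$. It is $\Lambda$-periodic and determined up to an additive constant. Between the bodies define
\begin{gather*}
T=\sum_{x_i<x<x_j}m_im_jF(x_{ij}),\\
S(x)=\sum_{x_i<x<x_j}m_im_jF(x_{ij})(x_i+x_j-2x).
\end{gather*}
By \eqref{line}, $T$ does not depend on $x$. At a body, $D$ and $S$ denote the means of their one-sided limits. Put $e_i=\sum_jm_je(x_{ij})$, and write $\osc$ for the supremum minus the infimum.

\begin{lemma}\label{apriori}
We have $2T=\delta+O(1)$ and
\begin{equation}\label{virial}
\osc(2TD-S)\le\Lambda\osc_ie_i .
\end{equation}
If $\delta$ is large enough, then $\osc D\le C/\delta$.
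\end{lemma}

\begin{proof}
The function $S$ has slope $-2T$, and its jump at $x_i$ is $m_i\sum_{j\ne i}m_jx_{ij}F(x_{ij})=m_i(\delta-e_i)$. So $2TD-S$ is a periodic step function with jumps $m_i(e_i+2T-\delta)$. They add up to zero over a period, so $\delta-2T$ is a weighted mean of the $e_i$, and \eqref{virial} follows. By \eqref{kernel}, $|e_i|\le C/\Lambda$. Thus $2T=\delta+O(1)$ and $\osc(2TD-S)\le C$.

Since $F\ge0$ on $(0,\Lambda/2]$ and $|F|\le C\Lambda^{-5}$ beyond, the sum defining $T$ is at most $T+C$ when $F$ is replaced by $|F|$. Let $\ell=\frac14\osc D$. The pairs with $x_{ij}\le\ell$ contribute at most $\ell(T+C)$ to $|S(x)|$. Every interval of length $\ell$ carries mass at most $5\ell$. So, for $k\ge1$, the pairs with $x_i<x<x_j$ and $k\ell<x_{ij}\le(k+1)\ell$ satisfy $\sum m_im_j\le Ck\ell^2$, and they contribute at most $C\ell(1+k\ell)^{-3}$. Summing over $k$ gives $|S|\le\ell(T+C)+C$. Hence $8T\ell\le2\ell(T+C)+C$, which proves the last claim.
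\end{proof}

From now on $\delta$ is so large that $\osc D\le1$. Let $g_i=x_{i+1}-x_i$, $P_i=D(x_i+)$, and $Q_i=-D(x_i-)$, so that
$$
m_i=P_i+Q_i\le\osc D,\qquad g_i=P_i+Q_{i+1}\le\osc D .
$$
We call the bodies and the midpoints of the gaps {\it nodes}. The values of $D$ at the nodes are
$$
Z_i=\tfrac12(P_i-Q_i),\qquad Z_{i+1/2}=\tfrac12(P_i-Q_{i+1}),
$$
and we denote by $W$ the oscillation of all these values. If $W=0$, we may take them to be zero. Then all $P_i$ and $Q_i$ coincide, so the gaps are equal and so are the masses.

For $a>0$, $h>0$, and a node $y$, put $\phi_a(x)=\max(a-x,0)^2$ and
\begin{gather*}
L_h(\phi)=h\sum_{k\ge1}\phi(kh),\\
J_y(\phi)=\sum_{x_j<y}m_j\phi(y-x_j)-\sum_{x_j>y}m_j\phi(x_j-y).
\end{gather*}
The next lemma compares the bodies with equally spaced ones. It rests on a monotonicity of trapezoidal and midpoint sums, of the kind studied by Bennett and Jameson, \cite{BJ}.

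\begin{lemma}\label{compare}
{\rm(a)} $L_h(\phi_a)$ is nonincreasing in $h$.

{\rm(b)} If $D\le0$ at all nodes and $P_i>0$, then
$$
\sum_{j>i}m_j\phi_a(x_{ij})\le L_{2P_i}(\phi_a),\qquad \sum_{j<i}m_j\phi_a(x_{ij})\ge L_{2Q_i}(\phi_a).
$$

{\rm(c)} At every node, $|J_y(\phi_a)|\le CW(1+a)^2$.
\end{lemma}

\begin{proof}
For real $x,v$ and $h=2|v|$, let
\begin{gather*}
\mathcal U(x,v)=\frac h2\phi_a(x)+h\sum_{k\ge1}\phi_a(x+kh),\\
\mathcal V(x,v)=h\sum_{k\ge1}\phi_a\big(x+(k-\tfrac12)h\big),
\end{gather*}
both equal to $\int_x^\infty\phi_a$ when $v=0$. They vanish if $x\ge a$. Otherwise write $a-x=(k+s)h$ with an integer $k\ge0$. Termwise differentiation gives
\begin{align*}
\partial_h\mathcal U&=h^2\big[k(\tfrac12-s+s^2)+\tfrac12s^2\big]&&\text{if }0\le s<1,\\
\partial_h\mathcal V&=-h^2k(\tfrac14-s^2)&&\text{if }|s|\le\tfrac12 .
\end{align*}
So $\partial_h\mathcal U$ and $-\partial_h\mathcal V$ lie in $[0,(a-x)h/2]$. In particular $\partial_hL_h(\phi_a)\le ah/2-a^2/2\le0$ for $h\le a$, while $L_h(\phi_a)=0$ for $h\ge a$. This is (a). It also follows that $\mathcal U$ and $-\mathcal V$ are nondecreasing functions of $v^2$, with Lipschitz constant $(a-x)_+$.

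For either sign of $v$ we have $\mathcal V(x+v,v)=\mathcal U(x,v)-v\phi_a(x)$. Apply this at $x_j$ with $v=P_j$ and with $v=-Q_j$. Writing $\xi_j=x_j+P_j=x_{j+1}-Q_{j+1}$, we get
$$
m_j\phi_a(x_j)=\mathcal U(x_j,P_j)-\mathcal U(x_j,Q_j)+\mathcal V(\xi_{j-1},Q_j)-\mathcal V(\xi_j,P_j).
$$
Now $P_j^2-Q_j^2=2m_jZ_j$ and $P_j^2-Q_{j+1}^2=2g_jZ_{j+1/2}$. Summation therefore yields
\begin{equation}\label{telescope}
\sum_{j>i}m_j\phi_a(x_j)=\mathcal V(\xi_i,P_i)+\sum_{j>i}c_jm_jZ_j+\sum_{j\ge i}c_j'g_jZ_{j+1/2},
\end{equation}
with $0\le c_j\le2(a-x_j)_+$ and $0\le c_j'\le2(a-\xi_j)_+$.

If $x_i=0$ and $P_i>0$, the leading term is $L_{2P_i}(\phi_a)$, which gives the first inequality of (b). The reflection that replaces $D(x)$ by $-D(-x)$ exchanges $P$ with $Q$ and changes the sign of the node values. It gives the second inequality.

For (c), take $y=0$ and normalize $D(0)=0$. Then $|Z|\le W$ and $|\xi_j-x_j|\le1$, so the last two sums in \eqref{telescope} are $O(W(1+a)^2)$. The leading term is $\mathcal V(m_i/2,m_i/2)$ if $y=x_i$, and $\mathcal V(0,g_i/2)$ if $y$ is the midpoint of the $i$th gap. In both cases it is unchanged by the reflection, so it cancels in $J_y$.
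\end{proof}

If $\phi^{(k)}(x)=O(x^{-2-k})$ at infinity for $k\le3$, Taylor's formula reads
\begin{equation}\label{taylor}
\phi(x)=-\frac12\int_x^\infty\phi'''(a)\,\phi_a(x)\,da .
\end{equation}
So (b) extends to such functions when $\phi'''\le0$. Likewise (c) gives $|J_y(\phi)|\le CKW$ whenever $|\phi^{(k)}|\le K(1+x)^{-2-k}$ for $k\le3$. We apply this at $x_i$ to $F_1$. At the midpoint of the $i$th gap we apply it to $f_1(x+g_i/2)-f_1(x-g_i/2)$, $x\ge g_i/2$, and to the same difference formed with $e$. In view of \eqref{line} and \eqref{kernel}, we obtain
\begin{gather}
\sum_{j>i}\frac{m_j}{x_{ij}^2}-\sum_{j<i}\frac{m_j}{x_{ij}^2}=O(W),\label{N1}\\
\frac{m_{i+1}-m_i}{g_i}+\sum_{j\ne i,i+1}m_j\Big(\frac1{x_{ij}}-\frac1{x_{i+1,j}}\Big)=O(g_iW),\label{N2}
\end{gather}
and $|e_i-e_{i+1}|\le C\Lambda^{-2}g_iW$. Summing the last bound over a period, we improve \eqref{virial} to
\begin{equation}\label{virial2}
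\osc(2TD-S)\le CW .
\end{equation}
It remains to bound $S$ where the node values are extreme.

\begin{lemma}\label{extreme}
If $\delta$ is large enough, there is a body $x_i$ such that $Z_i$ is within $W/4$ of the largest node value and $|S(x_i)|\le CW$.
\end{lemma}

\begin{proof}
Normalize $D$ so that its largest node value is $0$. We first find a body, labelled $0$, with
\begin{equation}\label{good}
0<P_0\le Q_0,\qquad \frac1{P_0}-\frac1{Q_0}\le CW,\qquad Z_0\ge-\frac W4 .
\end{equation}
If the maximum is attained at a body, that body will do. Otherwise we may assume that $Z_{1/2}=0$. Put $g=g_0$, so that $P_0=Q_1=g/2$, and write $2P_1=\theta g$ and $2Q_0=\eta g$. Then
$$
\theta\le1\le\eta,\qquad m_1=\tfrac12(1+\theta)g,\qquad m_0=\tfrac12(1+\eta)g .
$$
Let $m_j'=m_j/g$. Let $d_j=x_{1j}/g$ for $j>1$ and $d_j=x_{0j}/g$ for $j<0$. Adding \eqref{N2} and $g$ times \eqref{N1}, both for $i=0$, we get
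$$
2m_1'-m_0'-\sum_{j>1}\frac{m_j'}{d_j(1+d_j)^2}-\sum_{j<0}\frac{m_j'}{d_j^2(1+d_j)}=O(gW).
$$
The functions $d^{-2}(1+d)^{-1}$ and $d^{-2}(1+d)^{-2}$ are completely monotone, so Lemma \ref{compare}(b) applies to them. The last sum is thus at least
$$
\sum_{k\ge1}\frac1{\eta k^2(1+k\eta)}\ge\frac1{\eta^2}\sum_{k\ge1}\frac1{k^2(1+k)}=\frac{\pi^2/6-1}{\eta^2}.
$$
We discard the sum over $j>1$ and use the inequality of the arithmetic and geometric means:
$$
\theta+CgW\ge-\frac12+\frac\eta2+\frac{\pi^2/6-1}{\eta^2}\ge-\frac12+3\Big(\frac{\pi^2/6-1}{16}\Big)^{1/3}>0.5284 .
$$
Since $g,W\le C/\delta$, we have $\theta\ge\theta_0:=0.528$ for large $\delta$. In particular $P_1>0$.

Next we add twice \eqref{N2} for $i=0$ to $g$ times the equations \eqref{N1} for $i=0$ and $i=1$:
$$
3(m_1'-m_0')+\sum_{j>1}\frac{m_j'}{d_j^2(1+d_j)^2}-\sum_{j<0}\frac{m_j'}{d_j^2(1+d_j)^2}=O(gW).
$$
Lemma \ref{compare}(b), used at $x_1$ and at $x_0$, turns this into $\Gamma(\eta)-\Gamma(\theta)\le CgW$, where
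$$
\Gamma(s)=\frac{3s}2+\frac1s\sum_{k\ge1}\frac1{k^2(1+ks)^2}.
$$
This function is convex, and $\Gamma(1)=\pi^2/3-3/2>1.789$. At $s=\theta_0$, the terms of the sum with $k\ge4$ add up to at most $\theta_0^{-2}\sum_{k\ge4}k^{-2}(k+1)^{-2}\le\theta_0^{-2}\int_4^\infty x^{-4}dx<0.019$. Therefore
$$
\Gamma(\theta_0)<0.792+\frac{0.429+0.060+0.017+0.019}{0.528}<1.787 .
$$
So the chord of $\Gamma$ over $[\theta_0,1]$ has a positive slope $c$, and by convexity $\Gamma(\eta)-\Gamma(\theta)\ge c(\eta-\theta)$. Hence $\eta-1\le CgW$. This gives $1/P_0-1/Q_0\le CW$ and $Z_0=g(1-\eta)/4\ge-Cg^2W$, so \eqref{good} holds for large $\delta$.

Now put $x_0=0$, $J(a)=J_0(\phi_a)$, and $I(a)=L_{2P_0}(\phi_a)-L_{2Q_0}(\phi_a)$. By Lemma \ref{compare}, $I\ge0$ and $J\ge-I$, so $|J|\le J+2I$. Since $x^{-2}=12\int_0^\infty\phi_a(x)a^{-5}da$, relations \eqref{N1} and \eqref{good} give
\begin{equation}\label{J}
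12\int_0^\infty\frac{|J(a)|}{a^5}\,da\le J_0(x^{-2})+\frac{\pi^2}6\Big(\frac1{P_0}-\frac1{Q_0}\Big)\le CW .
\end{equation}
Let $M^\pm$ be the measure on $[0,\infty)$ with mass $m_j$ at $|x_j|$ for $\pm j>0$ and mass $m_0/2$ at $0$. Let $G(x,y)=(x-y)F(x+y)$, with $G(0,0)=0$. Then $S(0)=\iint G\,dM^+(x)\,dM^-(y)$, while $\iint G\,dM^+dM^+=0$ by antisymmetry. Subtracting, we find
$$
S(0)=J_0(\psi),\qquad \psi(y)=\int G(x,y)\,dM^+(x).
$$
By \eqref{kernel}, $|\partial_y^3G|\le C(x+y)^{-4}(1+x+y)^{-3}\le Cy^{-5}(1+x)^{-2}$. Unit intervals carry mass at most $2$, so $|\psi'''(y)|\le Cy^{-5}$. Then \eqref{taylor} and \eqref{J} give $|S(0)|\le CW$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\delta$ be large. Lemma \ref{extreme}, applied to the configuration and to its mirror image, provides two bodies at which $|S|\le CW$ and at which the values of $D$ differ by at least $W/2$. By \eqref{virial2}, $TW\le CW$. As $2T=\delta+O(1)$, we conclude that $W=0$ once $\delta$ exceeds a constant depending only on $\rho_0$.

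It remains to check that $\delta$ is large when $\varepsilon$ is small. Let $m^*$ be the largest of the scaled masses. For $\ell\le1$, let $E(\ell)$ be the sum of $m_im_j$ over $1\le i\le n$ and $j\ne i$ with $x_{ij}\le\ell$. Cut a period into at most $2\Lambda/\ell$ intervals of length at most $\ell$. The Cauchy--Schwarz inequality gives $E(\ell)\ge\Lambda(\ell/2-m^*)$. Since $f\ge0$, and $f(x)\ge c/x\ge c\int_x^1\ell^{-2}d\ell$ on $(0,1]$, we obtain
$$
\delta\ge\frac c\Lambda\int_0^1\frac{E(\ell)}{\ell^2}\,d\ell\ge\frac c4\log\frac1{4m^*}.
$$
Under the first hypothesis $m^*\le\pi\varepsilon$, and we are done. Under the second we also have $\delta\ge cm^*/\varepsilon$. So either $m^*\le\sqrt\varepsilon$ or $\delta\ge c/\sqrt\varepsilon$, and again $\delta$ is large.
\end{proof}

\noindent{\it Remark.} By Theorem \ref{regular}, the constant $\varepsilon$ cannot be chosen independently of $\rho_0$. Together, the two theorems imply that $\rho_n\to1$.

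\section{Irregular polygons}

In this last section we show that, for $\rho_0>2/3$, the hypothesis of Theorem \ref{rigid} cannot be replaced by the assumption that $n$ is large. The orbits consist of two heavy bodies and a cluster of light ones. For $n=3$ the statement is contained in \cite{D2}.

\begin{theorem}\label{irregular}
For every $n\ge3$ and $\kappa>0$ there exist irregular polygonal relative equilibria with $\rho$ arbitrarily close to $2/3$.
\end{theorem}

\begin{proof}
Let $k=n-2$, $0<\eta<1/k$, and $\Sigma_\eta=\{s\in\mathbb R^k:\ s_i\ge\eta,\ \sum s_i=1\}$. Put $B=-2\nu'(\pi/4)$. At $\rho=2/3$, direct differentiation gives $B=3\mu(\pi/4)>0$ and $\mu''(\pi/4)=\frac54B$. Place the masses $1$ and $M$ at $\tau=-\vartheta$ and $\tau=\vartheta$. Place the masses $\varepsilon^3Bs_i$ at $\tau=\varepsilon y_i$, where $s\in\Sigma_\eta$ and $y_1<\dots<y_k$. We solve \eqref{cond} for small $\varepsilon>0$. All remainders below are smooth in the variables, up to $\varepsilon=0$.

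The second equation in \eqref{cond} for the mass $M$ follows from those for the other bodies, because $\nu$ is odd. The one for the mass $1$, and the equality of the first sums for the two heavy bodies, read
$$
M\nu(2\vartheta)=O(\varepsilon^3),\qquad (M-1)\mu(2\vartheta)=O(\varepsilon^3).
$$
Since $\nu$ has a simple zero at $\pi/2$, they determine $\vartheta=\pi/4+O(\varepsilon^3)$ and $M=1+O(\varepsilon^3)$. The second equations for the light bodies, divided by $\varepsilon B$, become
\begin{equation}\label{moulton}
\sum_{j\ne i}s_j\frac{y_j-y_i}{|y_j-y_i|^3}+y_i=O(\varepsilon),
\end{equation}
and their first sums equal $2\mu(\pi/4)+\varepsilon^2BV_i$, where
$$
V_i=\sum_{j\ne i}\frac{s_j}{|y_j-y_i|}+\frac{\mu''(\pi/4)}By_i^2+O(\varepsilon).
$$
We require the first light body to have the same sum as the heavy ones. This means
$$
\frac{\mu(\pi/2)}{2\mu(\pi/4)}=\Big(\frac{2-\rho}{4-4\rho}\Big)^{3/2}=1+O(\varepsilon^2).
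$$
At $\varepsilon=0$ the last equation has the simple root $\rho=2/3$, and \eqref{moulton} defines Moulton's collinear central configuration, \cite{M}. This is the unique critical point, a nondegenerate minimum, of the strictly convex function
$$
\mathcal E(y)=\sum_{i<j}\frac{s_is_j}{y_j-y_i}+\frac12\sum_is_iy_i^2 .
$$
By the implicit function theorem, $\rho$, $y$, and $V=(V_1,\dots,V_k)$ become continuous functions of $s\in\Sigma_\eta$ and of small $\varepsilon\ge0$. We must choose $s$ so that all $V_i$ are equal.

As in \cite{HS}, apply Brouwer's theorem to the map that sends $s$ to the point of $\Sigma_\eta$ nearest to $s+V(s)$. At a fixed point,
\begin{equation}\label{complement}
V_i=\max_jV_j\quad\text{whenever}\quad s_i>\eta .
\end{equation}
So it suffices to show that, for some $\eta$ and all small $\varepsilon$, no point satisfying \eqref{complement} has a coordinate equal to $\eta$. By compactness, it is enough to do this for $\varepsilon=0$.

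Suppose instead that such points exist for $\varepsilon=0$ and a sequence $\eta\to0$. We have $\sum s_iV_i\le\frac52\min\mathcal E$, which is bounded, and the largest $s_i$ is at least $1/k$. So $\max V_j$ is bounded, and hence so is $y$. Pass to a subsequence along which $s$ and $y$ converge and $\max V_j\to V^*$. Call a body surviving if its weight has a positive limit. Since the $V_j$ are bounded, a surviving body stays away from all the others. In the limit, the surviving bodies therefore satisfy \eqref{moulton} among themselves, with right side zero and with $V_i=V^*$. Some body does not survive, and its limit position $y$ satisfies
$$
\sum_j\frac{s_j}{|y-y_j|}+\frac54y^2\le V^*,
$$
the sum being over the surviving bodies.

Let $y_i$ be a surviving body adjacent to $y$, and put $d=y-y_i$. The sum over $j\ne i$ is convex between $y_i$ and $y$, with derivative $-y_i$ at $y_i$. Hence
\begin{equation}\label{last}
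0\ge\frac{s_i}{|d|}-y_id+\frac54(y^2-y_i^2)=\frac{s_i}{|d|}+\frac32yd-\frac14d^2 .
\end{equation}
If all surviving bodies lie on one side of $y$, then $y_id\ge0$, because $\sum s_jy_j=0$. So $yd\ge d^2$, contrary to \eqref{last}. Otherwise $y$ lies between consecutive surviving bodies $y_i<y_j$, at distance $g$ from each other. Divide \eqref{last} by $|d|$ for each of them and add. This gives $(s_i+s_j)/g^2\le g/4$. But every other surviving body attracts the nearer of the two more strongly, so subtracting their equations \eqref{moulton} gives $(s_i+s_j)/g^2\ge g$, a contradiction.

Thus \eqref{cond} has a solution for all small $\varepsilon$, with $\rho=2/3+O(\varepsilon^2)$. The polygon is irregular, since one of its sides is nearly a diameter.
\end{proof}

\noindent{\it Remark.} We conjecture that for $n\ge4$ and $\rho<2/3$, and so in the whole hyperbolic plane, every polygonal homographic orbit is regular and has equal masses. We have not proved this. Theorem \ref{irregular} shows that the bound $2/3$ could not be raised for any $n$. By Theorem \ref{rigid}, a counterexample would have to contain a heavy body at a definite distance from all the others.

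\end{document}
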